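\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Spec}{\mathop\mathrm{Spec}\nolimits}
\newcommand{\Lie}{\mathop\mathrm{Lie}\nolimits}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\m}{{\mathfrak m}}

\begin{document}

\title[Bad reduction of generalized Kummer varieties]
{Bad reduction of generalized Kummer varieties and the failure of the
N\'eron--Ogg--Shafarevich criterion for symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian surface over a $p$-adic field and let $K_n(A)$ be
its generalized Kummer variety of dimension $2n\geq 4$.
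We prove that $K_n(A)$ has potentially good reduction if and only if
$A$ has potentially good reduction and $p$ does not divide $n+1$.
So the N\'eron--Ogg--Shafarevich criterion is false for irreducible
symplectic varieties in every positive residue characteristic,
even up to finite base change and birational modification.
It fails on a $p$-adic open set of the moduli space, which contains
varieties of Picard number one.
\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Mukai \cite{mukai} and Inaba \cite{inaba},
simple sheaves and simple complexes on an abelian or a K3 surface
form a smooth symplectic moduli space in every characteristic.
For an abelian surface $A$, one more step is needed to obtain an
irreducible symplectic variety: one takes a fiber of the Albanese map.
The basic example is the generalized Kummer variety
$K_n(A)\subset A^{[n+1]}$ of Beauville \cite{beauville}.
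In characteristic $p$ this fiber is smooth if $p\nmid n+1$
(see \cite{fu-li}), and it can be singular otherwise
(see \cite{schroer}).
We will decide whether these singularities can be removed by choosing
another model.

There are good reasons to expect that they can.
Good reduction of an abelian variety is detected by its cohomology
\cite{serre-tate}.
The same holds for potentially good reduction of K3 surfaces, under
an assumption on semistable models \cite{L-M}.
For degenerations of irreducible symplectic manifolds over a complex disc,
Koll\'ar, Laza, Sacc\`a and Voisin \cite{KLSV} proved that finite
monodromy on $H^2$ is enough: after a finite base change and a
bimeromorphic modification, the family becomes smooth and proper with
projective fibers.
We call the analogous statement in mixed characteristic the
N\'eron--Ogg--Shafarevich criterion for irreducible symplectic varieties.
It predicts that $K_n(A)$ has such a smooth model whenever $A$ has
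good reduction.
For $n=1$ this is true even if $p=2$,
by \cite{L-S} and \cite{matsumoto}.

We will show that the prediction is false whenever $n\geq 2$ and
$p\mid n+1$.
In this case $K_n(A)$ has no smooth model with projective fibers, for any
$A$, even if we allow field extensions, algebraic spaces and
birational modifications with trivial canonical bundle
(Theorem \ref{main}).
We do not ask the symplectic form to remain nondegenerate on the model.
The same holds for all deformations of $K_n(A)$ which are $p$-adically
close to it, if $A$ has good reduction (Theorem \ref{nearby}).
If $n+1=p$ and the reduction of $A$ is ordinary, the projectivity of the
fibers can also be dropped (Theorem \ref{space}).
A Calabi--Yau threefold with unramified cohomology and bad reduction was
found by Cynk and van Straten \cite{C-S}.
We know of no earlier example among irreducible symplectic varieties.

The obstruction comes from the symplectic form on the moduli space.
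Modulo $n+1$, the translations of $A$ define two vector fields on the
Albanese fiber, and they lie in the kernel of the symplectic form.
The form, divided by $n+1$, pairs them to a unit.
On a smooth model they would therefore have no zeros, which contradicts
the value of the Euler number.
The real work is to carry these vector fields over to an unknown model.
For this purpose we prove in section 2 an estimate for the volume form
(Proposition \ref{bound}), which determines the special fiber of any smooth
model birationally.
The main results are deduced in section 3.
There we use two classical ideas: the specialization of graphs, as in
\cite{M-M} and \cite{huybrechts}, and the comparison of models by means
of a volume form, as in \cite{batyrev} and \cite{M-N}.

\section{The volume form and infinitesimal translations}

Let $\cO$ be a complete discrete valuation ring with fraction field $F$
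of characteristic $0$ and perfect residue field $k$ of characteristic
$p>0$.
We denote by $\varpi$ a uniformizer and by $v$ the valuation with
$v(\varpi)=1$.
We fix $n\geq 2$ and put $N:=n+1$.
Cohomology means geometric $\ell$-adic cohomology with $\ell\neq p$,
unless otherwise stated.

Take an abelian scheme $\cA$ of relative dimension $2$ over $\cO$
with generic fiber $A$.
Let $e_1,e_2$ be a basis of its invariant $1$-forms and
$\xi_1,\xi_2\in\Lie\cA$ the dual basis.
The Hilbert scheme $M:=\mathrm{Hilb}^N(\cA/\cO)$ is smooth and projective
over $\cO$, with irreducible fibers of dimension $2N$ \cite{fogarty}.
Let $s:M\to\cA$ be the sum morphism.
The group $\cA$ acts on $M$, and we write $\xi_i$ also for the induced
vector fields.

The form $\sum_{a=1}^N\mathrm{pr}_a^*(e_1\wedge e_2)$ descends to a
symplectic form $\omega$ on the open set of \'etale subschemes.
It extends to a symplectic form on $M_F$ by \cite{beauville}.
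The rest of $M$ has codimension $2$, so $\omega$ extends to a nondegenerate
relative $2$-form on $M$.
On the open set of \'etale subschemes, and hence everywhere, we have
\begin{equation}\label{moment}
 \iota_{\xi_1}\omega=s^*e_2,\quad \iota_{\xi_2}\omega=-s^*e_1,\quad
 (s^*e_i)(\xi_j)=N\delta_{ij},\quad \omega(\xi_1,\xi_2)=N.
\end{equation}
Thus $s$ is smooth exactly where $\xi_1,\xi_2$ are linearly independent,
and there $\ker ds$ is their orthogonal complement.

We put
\[
 \cK:=s^{-1}(0),\qquad K:=\cK_F=K_n(A),\qquad
 \Omega:=\frac{\omega^n}{n!\,N}\Big|_K.
\]
By (\ref{moment}), the tangent bundle of $M_F$ is the orthogonal sum of
$\langle\xi_1,\xi_2\rangle$ and $\ker ds$.
So we have
\begin{equation}\label{residue}
 \frac{\omega^N}{N!}=s^*(e_1\wedge e_2)\wedge\frac{\omega^n}{n!\,N}.
\end{equation}
The left hand side generates the canonical bundle of $M/\cO$.
Hence $\Omega$ generates that of $\cK/\cO$ wherever $s$ is smooth.

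We will use the following known facts.

\begin{proposition}\label{known}
Let $A$ be an abelian surface over an algebraically closed field of
characteristic $0$ and $n\geq 2$.
\begin{itemize}
\item[(1)] $H^2(A^{[N]})\to H^2(K_n(A))$ is surjective, and there is a
canonical injection $H^2(A)\to H^2(K_n(A))$.
\item[(2)] The Euler number of $K_n(A)$ is $N^3\sum_{d\mid N}d$.
\item[(3)] The rational Chow motive of $K_n(A)$ is a direct summand of a sum
of Tate twists of motives of powers of $A$.
\end{itemize}
\end{proposition}

(See [\cite{beauville}, \S 7] for (1), \cite{G-S} for (2) and
\cite{FTV} for (3).)

\begin{lemma}\label{rank}
Let $B$ be an abelian surface over an algebraically closed field of
characteristic $p$.
Assume that the vector field on $B^{[N]}$ induced by
$0\neq\xi\in\Lie B$ vanishes at a point $Z$.
Then $Z$ is invariant under an infinitesimal subgroup scheme $H\neq 0$
of $B$ with $\xi\in\Lie H$, and $|H|$ divides $N$.
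The linear part of $\xi$ at $Z$ has rank $2N-2N/|H|\geq 4$.
\end{lemma}

\begin{proof}
Let $H$ be the subgroup scheme of height one whose Lie algebra is the
restricted subalgebra generated by $\xi$.
The Lie algebra of the stabilizer of $Z$ contains $\xi$, so $H$
stabilizes $Z$.
The kernel of the linear part of $\xi$ is the space of $H$-invariants in
$T_ZB^{[N]}$, that is, the tangent space of the fixed point scheme of $H$.
By faithfully flat descent, $|H|$ divides $N$ and this scheme is
$(B/H)^{[N/|H|]}$.
It is smooth of dimension $2N/|H|$, which gives the rank.
If $p=2$, the rank is at least $N\geq 4$.
If $p\geq 3$, it is at least $4N/3\geq 4$.
\end{proof}

Consider a smooth $\cO$-scheme of relative dimension $2n$ whose special
fiber is geometrically integral.
We call its local ring at the generic point of the special fiber a
{\it smooth place}.
This is a discrete valuation ring with uniformizer $\varpi$.
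A smooth place {\it of} an $F$-variety $Y$ is one with fraction field
$F(Y)$.
If $R$ is a smooth place or the completion of one, then the module $T_R$
of $\cO$-derivations of $R$ is free of rank $2n$.
A form over $R[1/\varpi]$ is called {\it regular} if its values on $T_R$
lie in $R$.

\begin{proposition}\label{bound}
Let $R$ be a smooth place or the completion of one.
Then $\varphi^*\Omega$ is regular for any $F$-morphism
$\varphi:\Spec R[1/\varpi]\to K$.
\end{proposition}

\begin{proof}
Since $M$ is proper, $\varphi$ extends to $\varphi:\Spec R\to M$.
Put $E:=\varphi^*T_{M/\cO}$, on which $\omega$ is a perfect pairing.
We may assume that $d\varphi:T_R\to E$ is injective, for otherwise
$\varphi^*\Omega=0$.
We regard $T_R$ as a submodule of $E$.
Let $W\subset E$ be the span of $\xi_1,\xi_2$ and $W'$ its saturation.
Let $\varpi^{j_1},\varpi^{j_2}$ be the elementary divisors of
$W\subset W'$, where $0\leq j_1\leq j_2$.
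Put $T':=W^{\perp}$.
By (\ref{moment}), $T_R$ is a submodule of $T'$, of finite colength $l$.

The Pfaffian of $\omega$ on $W$ is $N$, so the Pfaffian on $W'$ has
valuation $v(N)-j_1-j_2$.
A saturated sublattice of a unimodular lattice and its orthogonal
complement have the same discriminant up to a unit.
Hence the Pfaffian on $T'$ also has valuation $v(N)-j_1-j_2$.
Thus the value of $\varphi^*\Omega$ on a basis of $T_R$ has valuation
$l-j_1-j_2$, and we have to prove that
\begin{equation}\label{ineq}
 l\geq j_1+j_2.
\end{equation}

We may assume that $j_2>0$.
There are $a_1,a_2\in R$, not both in $\varpi R$, such that
\begin{equation}\label{small}
 a_1\xi_1+a_2\xi_2\in\varpi^{j_2}E.
\end{equation}
Take \'etale coordinates $y_1,\ldots,y_{2N}$ of $M/\cO$ around the image of
$\varphi$ and write $\xi_i=\sum_b f_{ib}\,\partial/\partial y_b$.
Let $L:E\to E$ be given by the matrix
$\bigl(\sum_i a_i\varphi^*(\partial f_{ib}/\partial y_c)\bigr)_{b,c}$.
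Applying $D\in T_R$ to the components of (\ref{small}), we obtain
\[
 D(a_1)\xi_1+D(a_2)\xi_2+L(D)\in\varpi^{j_2}E.
\]
So the image of $L(T_R)$ in $E/\varpi^{j_2}E$ is contained in the image of
$W$, which has length $j_2-j_1$.

Let $\kappa$ be an algebraic closure of $R/\varpi R$.
Then $\varphi$ gives a $\kappa$-valued point $Z$ of $M$, and
$a_1\xi_1+a_2\xi_2$ gives a nonzero element of $\Lie\cA_{\kappa}$ whose
vector field vanishes at $Z$.
Its linear part is $L\otimes\kappa$, which has rank at least $4$ by
Lemma \ref{rank}.
Since $T'$ is a direct summand of corank $2$ in $E$, the restriction of
$L\otimes\kappa$ to $T'\otimes\kappa$ has rank at least $2$.
So the image of $L(T')$ in $E/\varpi^{j_2}E$ has length at least $2j_2$.
Comparing the two images, we have $l\geq 2j_2-(j_2-j_1)$,
which is (\ref{ineq}).
\end{proof}

Let $\cK^{\circ}\subset\cK$ be the open set of \'etale subschemes.
It is the quotient of a fiberwise dense open set of
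$\ker(\cA^N\to\cA)\cong\cA^n$ by a free action of the symmetric group.
So it defines a smooth place $R_0$ of $K$.
The morphism $s$ is smooth along $\cK^{\circ}$.
Hence $\omega$ is regular at $R_0$ and $\Omega$ is a generator there.

Now assume that $p\mid N$.
Let $\cG$ be the identity component of the finite flat group scheme
$\cA[N]$.
Replacing $F$ by a finite extension, we assume that all geometric points of
$\cG_F$ are rational, and we put $G:=\cG(F)=\cG(\cO)$.
This group acts on $K$, so the group algebra $F[G]$ acts on $F(K)$.

\begin{lemma}\label{fields}
The group $G$ acts trivially on $H^2(K)$, preserves $R_0$ and acts
trivially on $R_0/\varpi R_0$.
There are $\delta_1,\delta_2\in F[G]$ preserving $R_0$ and
$D_1,D_2\in T_{R_0}$ such that
\begin{equation}\label{link}
 \delta_i\equiv D_i \bmod N,\qquad
 \iota_{D_i}\omega\equiv 0 \bmod N,\qquad
 \omega(D_1,D_2)\equiv -N \bmod N^2.
\end{equation}
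\end{lemma}

\begin{proof}
The connected group $A$ acts trivially on $H^2(M_F)$.
So the first assertion follows from Proposition \ref{known} (1).
The group scheme $\cG$ acts on $\cK^{\circ}$ and its special fiber has only
one point.
Thus we have a coaction $R_0\to\Gamma(\cO_{\cG})\otimes_{\cO}R_0$, and $G$
acts trivially modulo $\varpi$.

The differential of the multiplication by $N$ on $\cA$ is zero over
$\cO/N$.
So $\xi_i$ is a tangent vector of $\cG\otimes\cO/N$ at the origin, and it
defines an $\cO$-linear map $\Gamma(\cO_{\cG})\to\cO/N$.
Lift this to an $\cO$-linear map $\Gamma(\cO_{\cG})\to\cO$.
Since $\cG_F$ is constant, the lift is an element $\delta_i$ of $F[G]$.
Composing it with the coaction, we see that $\delta_i$ preserves $R_0$ and
induces the vector field $\xi_i$ on $R_0/N$.

Since $s$ is smooth along $\cK^{\circ}$, we can take
$\eta_1,\eta_2\in T_{M/\cO}\otimes R_0$ such that
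$(s^*e_i)(\eta_j)=\delta_{ij}$.
Put $D_i:=\xi_i-N\eta_i$.
By (\ref{moment}), $D_i$ belongs to $T_{R_0}=\ker ds$, and
$\iota_{D_i}\omega=-N\iota_{\eta_i}\omega$ on $T_{R_0}$.
Moreover $\omega(\xi_1,\eta_2)=\omega(\eta_1,\xi_2)=1$.
So we have
\[
 \omega(D_1,D_2)=N-N-N+N^2\omega(\eta_1,\eta_2). \qedhere
\]
\end{proof}

\section{Non-existence of smooth models}

Let $Y$ be a smooth projective geometrically connected variety of
dimension $2n$ over $F$ with a symplectic form $\omega$.
Put $\Omega:=\omega^n/(n!\,N)$.
A {\it smooth model} of $Y$ consists of a finite extension $F'$ of $F$ and
a smooth proper algebraic space $\cX$ over its valuation ring, whose
generic fiber has trivial canonical bundle and is birational to $Y_{F'}$.
We say that it has {\it projective fibers} if its generic and special
fibers are projective varieties.
We consider the following conditions.
\begin{itemize}
\item[(a)] For any finite extension $F'$ of $F$, the form $\Omega$ is
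regular at every smooth place of $Y_{F'}$.
\item[(b)] There is a smooth place $R_0$ of $Y$ at which $\omega$ is
regular and $\Omega$ is a generator.
\item[(c)] $p$ divides $N$, and there is a finite group $G$ acting on $Y$
such that the assertions of Lemma \ref{fields} hold for $Y$, $R_0$ and $G$.
\end{itemize}
They are preserved under finite extensions of $F$.
So in the next two proofs we may assume that $F'=F$.
We denote the generic and special fibers of $\cX$ by $X$ and $X_0$.

\begin{lemma}\label{place}
Assume {\rm (a)} and {\rm (b)}, and let $\cX$ be a smooth model of $Y$.
Then $\Omega$ generates the relative canonical bundle of $\cX$, and the
local ring of $\cX$ at the generic point of $X_0$ is $R_0$.
\end{lemma}

\begin{proof}
The fiber $X_0$ is smooth and geometrically connected.
Its generic point $\eta$ has codimension one in the separated space $\cX$,
so it has a neighborhood which is a scheme.
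Thus $R:=\cO_{\cX,\eta}$ is a smooth place of $Y$.
The form $\Omega$ is a nonzero section of the trivial canonical bundle of
$X$.
Hence $\Omega=c\,\Omega_{\cX}$, where $c\in F^{\times}$ and $\Omega_{\cX}$
generates the relative canonical bundle of $\cX$.
By (a), we have $v(c)\geq 0$.

Since $\cX$ is proper, the birational map extends to
$\psi:\Spec R_0\to\cX$.
Then $\psi^*\Omega_{\cX}=c^{-1}\Omega$ is regular.
By (b), we have $v(c)\leq 0$.
So $c$ is a unit and the Jacobian of $\psi$ is invertible.
Therefore $\psi$ maps the closed point to $\eta$.
This means that $R_0$ dominates the valuation ring $R$, and so $R=R_0$.
\end{proof}

\begin{proposition}\label{obstruction}
Assume {\rm (a)}, {\rm (b)} and {\rm (c)}.
If $Y$ has a smooth model with projective fibers, then the Euler number of
$Y$ is zero.
\end{proposition}

\begin{proof}
Let $\cX$ be such a model.
First we will extend the action of $G$ along a large open set of $X_0$.
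Since $X$ and $Y$ have trivial canonical bundles, they are isomorphic in
codimension one.
So each $g\in G$ is a birational automorphism of $X$ whose graph acts as
the identity on $H^2(X)\cong H^2(Y)$.
Let $Z\subset\cX\times_{\cO}\cX$ be the closure of the graph.
By Lemma \ref{place} and (c), $g$ is defined at the generic point of $X_0$
and induces the identity on its residue field.
So the cycle of the special fiber of $Z$ is
\[
 \Delta_{X_0}+\sum_i m_iZ_i,\qquad m_i>0,
\]
where $\dim Z_i=2n$ and $\mathrm{pr}_1(Z_i)\neq X_0$.
By smooth and proper base change, this cycle acts as the identity on
$H^2(X_0)$.
For a very ample class $h$ on $X_0$, we obtain
\[
 \sum_i m_i\,\mathrm{pr}_{1*}(Z_i\cdot\mathrm{pr}_2^*h)=0
 \quad\text{in } H^2(X_0).
\]
The $i$-th term is zero if $\mathrm{pr}_1(Z_i)$ has codimension at least $2$.
If $\mathrm{pr}_1(Z_i)$ is a divisor, then the general fiber of $Z_i$ over
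it is a curve embedded by $\mathrm{pr}_2$, and the term is a positive
multiple of this divisor.
A nonzero effective divisor on the projective variety $X_0$ has nonzero
class, so the second case does not occur.

Hence there is an open set $U\subset X_0$, whose complement has
codimension at least $2$, over which $\mathrm{pr}_1:Z\to\cX$ has finite
fibers for every $g\in G$.
By Zariski's main theorem, each $g$ is a morphism on a neighborhood of $U$
in $\cX$.
It is the identity on $U$.
So $G$ acts on the formal completion of $\cX$ along $U$, trivially on the
underlying topological space.

Next we will construct two vector fields.
Take a nonempty affine open set $V\subset U$ and put
$B:=\varprojlim\Gamma(V,\cO_{\cX}/\varpi^m)$.
Then $B$ is a $G$-stable subring of the completion $\widehat{R}_0$.
Since $B/\varpi B\to R_0/\varpi R_0$ is injective, we have
\[
 B[1/\varpi]\cap\widehat{R}_0=B.
\]
The element $\delta_i\in F[G]$ preserves both $B[1/\varpi]$ and
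$\widehat{R}_0$, so it preserves $B$.
By (\ref{link}), it induces a derivation of $B/N\subset R_0/N$.
Thus we obtain sections $\theta_1,\theta_2$ of $T_{\cX/\cO}/N$ over $U$.
This sheaf is a successive extension of copies of $T_{X_0}$, and so it has
depth at least $2$ along $X_0\setminus U$.
Hence $\theta_1,\theta_2$ extend to the whole of $X_0$.

Finally we will see that $\theta_2$ has no zeros.
The form $\omega$ is regular on $X$ and at $R_0$, so it is regular on
$\cX$.
Take lifts $\tilde{\theta}_i$ of $\theta_i$ to the formal completion of
$\cX$ in a neighborhood of an arbitrary point of $X_0$.
At the generic point we have $\tilde{\theta}_i\equiv D_i\bmod N$.
Since $\iota_{D_i}\omega\equiv 0\bmod N$, changing $D_i$ modulo $N$ does
not change $\omega(D_1,D_2)$ modulo $N^2$.
So the congruences
\[
 \iota_{\tilde{\theta}_1}\omega\equiv 0\bmod N,\qquad
 \omega(\tilde{\theta}_1,\tilde{\theta}_2)\equiv -N\bmod N^2
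\]
hold at the generic point.
They hold on the whole neighborhood, because $\cO_{\cX}/\varpi^m$ has no
embedded points.
Then $\alpha:=N^{-1}\iota_{\tilde{\theta}_1}\omega$ is a regular $1$-form
and $\alpha(\tilde{\theta}_2)\equiv -1\bmod N$.
Since $N\in\varpi\cO$, the vector field $\theta_2|_{X_0}$ vanishes nowhere.

Hence $c_{2n}(T_{X_0})=0$, and the Euler numbers of $X_0$ and $X$ are zero.
By \cite{batyrev}, birational smooth projective varieties with trivial
canonical bundles in characteristic $0$ have the same Betti numbers.
So the Euler number of $Y$ is zero.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be an abelian surface over $F$ and $n\geq 2$.
Then the following are equivalent.
\begin{itemize}
\item[(1)] $A$ has potentially good reduction and $p\nmid n+1$.
\item[(2)] After a finite extension of $F$, the variety $K_n(A)$ is the
generic fiber of a smooth projective scheme over $\cO$.
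\item[(3)] $K_n(A)$ has a smooth model with projective fibers.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (1) and extend $F$ so that $A$ has good reduction.
By (\ref{moment}), $s$ is smooth.
So $\cK$ is smooth and projective, and (2) holds.
Clearly (2) implies (3).

Assume (3).
After extending $F$, the inertia group acts trivially on $H^2(K_n(A))$.
By Proposition \ref{known} (1), it acts trivially on
$H^2(A)=\bigwedge^2H^1(A)$, and hence by $\pm 1$ on $H^1(A)$.
So $A$ has potentially good reduction by \cite{serre-tate}, and we may
assume that we are in the situation of section 2.
Suppose that $p\mid N$.
Then (a) holds by Proposition \ref{bound}, (b) holds for the place $R_0$
given by $\cK^{\circ}$, and (c) holds by Lemma \ref{fields}.
So the Euler number of $K_n(A)$ is zero by Proposition \ref{obstruction}.
This contradicts Proposition \ref{known} (2).
\end{proof}

\begin{corollary}\label{NOS}
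Assume that $A$ has good reduction, $n\geq 2$ and $p\mid n+1$.
After a finite extension of $F$, all the representations
$H^i(K_n(A)_{\bar{F}},{\mathbb Q}_{\ell})$ are unramified for $\ell\neq p$
and crystalline for $\ell=p$.
However, $K_n(A)$ has no smooth model with projective fibers.
\end{corollary}

\begin{proof}
The correspondences in Proposition \ref{known} (3) are defined over a
finite extension of $F$.
This gives the first assertion.
The second is contained in Theorem \ref{main}.
\end{proof}

In particular, no generalized Kummer variety $K_n(A)$ of dimension at least
$4$ over a number field has potentially good reduction at all finite
places.

\begin{theorem}\label{nearby}
Assume that $F$ is finite over ${\mathbb Q}_p$, that $A$ has good
reduction, $n\geq 2$ and $p\mid n+1$.
Let $f:Y\to S$ be a smooth projective morphism to a smooth connected
$F$-variety, whose fiber over $0\in S(F)$ is $K=K_n(A)$.
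After a finite extension of $F$, there is an open neighborhood of $0$ in
$S(F)$ over which every fiber $Y_t$ has unramified $\ell$-adic cohomology,
but has no smooth model with projective fibers.
If $f$ is a versal polarized deformation, then some of these fibers have
geometric Picard number one.
\end{theorem}

\begin{proof}
We extend $F$ as in Lemma \ref{fields} and Corollary \ref{NOS}.
By \cite{kisin}, the Galois representation $H^i(Y_t)$ is locally constant
for $t\in S(F)$.
So it is unramified for $t$ near $0$.

By [\cite{H-T}, Theorem 2.1], the automorphisms of the fibers acting
trivially on $H^2$ form a local system of finite groups.
Replacing $S$ by an \'etale neighborhood of $0$, we may assume that the
action of $G$ and the form $\omega$ extend to $Y/S$, and that $\omega$ is
symplectic on the fibers.
We will verify (a), (b) and (c) for $Y_t$ with $t$ near $0$.

Cover $Y$ by finitely many affine open sets $V$ with \'etale morphisms
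$(h,f):V\to{\mathbb A}^{2n}\times S$.
On $V$ we can write $\Omega=u\,dh_1\wedge\cdots\wedge dh_{2n}$ with a unit
$u$.
Since $f$ is proper, we can fix bounds for generators of the coordinate
rings of these $V$ with the following property.
For any complete valued extension $L$ of $F$ and any $t$ in a fixed small
neighborhood of $0$, every $P\in Y_t(L)$ lies in some $V$ and satisfies
these bounds.
Hensel's lemma for the \'etale morphism $(h,f)$ is uniform on such a bounded
set.
So if $t$ is close enough to $0$, independently of $L$ and $P$, there is
$P'\in(V\cap K)(L)$ with $h(P')=h(P)$ and $|u(P')|=|u(P)|$.
Apply this to the fraction field $L$ of the completion of a smooth place of
$(Y_t)_{F'}$ and to its tautological point $P$.
Then $P^*\Omega$ is a unit multiple of $P'^*\Omega$, which is regular by
Proposition \ref{bound}.
This proves (a).

Take a $G$-linearized $f$-very ample line bundle ${\mathcal L}$, without
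higher direct images, and a nonzero invariant section $\sigma_0$ of
${\mathcal L}|_K$.
The sections $\sigma$ with $\sigma/\sigma_0\in R_0$ form a $G$-stable
lattice in $H^0(K,{\mathcal L})$.
It defines a projective space ${\mathbb P}$ over $\cO$ with an action of
$G$.
Shrinking $S$, we trivialize $f_*{\mathcal L}$ equivariantly and embed $Y$
in ${\mathbb P}_F\times S$.
Let ${\mathcal Y}_t\subset{\mathbb P}$ be the closure of $Y_t$.
The ring $R_0$ is a localization of a finitely generated $\cO$-algebra.
Replacing ${\mathcal L}$ by a power at the start, we may assume that its
generators are ratios $\sigma/\sigma'$ of elements of the lattice with
$\sigma'/\sigma_0\in R_0^{\times}$.
Then $R_0$ is the local ring of ${\mathcal Y}_0$ at a point $y$.

The Hilbert scheme of ${\mathbb P}$ is proper over $\cO$.
So for any given $m$ we have
${\mathcal Y}_t\otimes\cO/\varpi^m={\mathcal Y}_0\otimes\cO/\varpi^m$
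for $t$ near $0$.
Then $R_t:=\cO_{{\mathcal Y}_t,y}$ is a smooth place of $Y_t$, and
$R_t/\varpi^m=R_0/\varpi^m$ as rings with $G$-action.
Near the generic point of $K$, the form $\omega$ is the restriction of a
rational form on ${\mathbb P}_F\times S$ whose denominator is not
identically zero on $K$.
Its numerator and denominator depend continuously on $t$.
So, for $t$ still closer to $0$, the form $\omega|_{Y_t}$ is regular at
$R_t$ and agrees with $\omega|_K$ modulo $\varpi^m$.
Choose $a$ with $\varpi^a\delta_i\in\cO[G]$ and choose
$m>a+v(n!\,N^2)$.
Since derivations of $R_t/\varpi^m$ lift to $R_t$, conditions (b) and (c)
for $R_0$ imply those for $R_t$.
Now Proposition \ref{obstruction} applies to $Y_t$.

In a versal polarized deformation, the fibers of geometric Picard number
greater than one lie over a countable union of proper closed subvarieties
of $S$.
Such a union contains no nonempty open subset of $S(F)$.
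\end{proof}

The projectivity of $X_0$ was used in the proof of
Proposition \ref{obstruction}.
In the following case we can remove it by a different argument.

\begin{theorem}\label{space}
Assume that $p\geq 3$, that $F$ is finite over ${\mathbb Q}_p$ and that $A$
has good ordinary reduction.
Then $K_{p-1}(A)$ has no smooth model at all.
\end{theorem}

\begin{proof}
Here $N=p$ and $n=p-1$.
Suppose that $\cX$ is a smooth model.
We will extend $F$ freely.
So we may assume that $\cX$ is defined over $\cO$, that $F$ contains a
primitive $p$-th root of unity $\zeta$, that $A[p]$ is constant and that
$\cG\cong\mu_p^2$.
Put $q:=\#k$.
For a totally ramified finite extension $F'$ of $F$, consider
\[
 \mathrm{vol}(F'):=\int_{K(F')}|\Omega|,
\]
where a uniformizer of $F'$ has absolute value $q^{-1}$ and its valuation
ring $\cO'$ has measure $1$.
The integral is unchanged if we replace $K$ by $X$, since proper closed
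subvarieties have measure zero.
By Lemma \ref{place}, each residue ball of $\cX(\cO')$ has volume
$q^{-2n}$.
So $\mathrm{vol}(F')=q^{-2n}\#X_0(k)$ is independent of $F'$.
We will contradict this by computing on $\cK$.

First we describe the points of $\cK_k$ at which $s$ is not smooth.
By Lemma \ref{rank}, they are the cosets of the subgroups
$\mu\cong\mu_p$ of $\cG$ which lie in $\cK_k$.
The fixed scheme of $\mu$ in $M$ is $\cA/\mu$.
The restriction of $s$ to it is the isogeny $\psi:\cA/\mu\to\cA$ induced
by multiplication by $p$.
Its kernel is $\cA[p]/\mu$, whose identity component is $\mu_p$.
So these points form a nonempty finite set, and each of them lifts to an
$\cO$-valued point of $\ker\psi$.
Fix one of them, say $z$, and such a lift.

Choose formal coordinates of $\cA$ at the origin and write $s=(s_1,s_2)$.
The differential of $\psi$ at $z$ has rank one, so we may assume that
$d\psi_1(z)=0$ and $d\psi_2(z)\neq 0$.
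Since $\mu$ is diagonalizable and $s$ is $\mu$-invariant, there are formal
coordinates $x,s_2,y_1,\ldots,y_{2n}$ of $M$ at $z$ such that $x$ is
invariant and the $y_i$ have nonzero weights.
We can choose $x$ so that $1+x$ restricts to the standard coordinate of the
component $\mu_p$ of $\ker\psi$ through $z$.
An invariant function has no terms linear in $y$.
So on $s_2=0$ we have
\[
 s_1=u(x)\phi(x)+(\text{terms of degree at least $2$ in $y$}),\qquad
 \phi(x):=(1+x)^p-1,
\]
with a unit $u$.
By (\ref{moment}), the Hessian of $s_1$ at $z$ in the $y$-directions is a
nonzero multiple of $\omega(L\,\cdot\,,\cdot\,)$, where $L$ is the linear
part of a generator of $\Lie\mu_k$.
The weights of the $y_i$ are nonzero modulo $p$, so $L$ is invertible in
these directions.
The invariant form $\omega$ is also nondegenerate in these directions.
By the Morse lemma over $\cO[[x]]$, after an unramified extension of $F$,
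the local equation of $\cK$ becomes
\[
 u(x)\phi(x)+Q(y)=0,\qquad Q(y)=y_1y_2+\cdots+y_{2n-1}y_{2n}.
\]
By (\ref{residue}), $\Omega$ is a unit multiple of the residue form of this
hypersurface.

Let $\m$ be the maximal ideal of $\cO'$, let $v'$ be its normalized
valuation and put $\tau:=q^{1-n}$.
Counting points over $k$, we see that the set of primitive
$y\in\cO'^{\,2n}$ with $Q(y)=c$ has volume $1-q^{-n}$ for a unit $c$, and
volume $(1-q^{-n})(1+\tau)$ for $c\in\m$, with respect to $|dy/dQ|$.
Multiplying $y$ by a uniformizer multiplies the volume by $\tau^2$.
So for $0\neq c\in\m$, the set of $y\in\m^{\oplus 2n}$ with $Q(y)=c$ has
volume
\[
 (1-q^{-n})\sum_{i=2}^{v'(c)}\tau^i=C\,(\tau-|c|^{n-1}),\qquad
 C:=\frac{\tau(1-q^{-n})}{1-\tau}.
\]
Hence the residue ball of $z$ has volume $C(\tau/q-I(F'))$, where
\[
 I(F'):=\int_{\m}|\phi(x)|^{n-1}dx.
\]
The residue balls of the smooth points have volume $q^{-2n}$.
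So it remains to show that $I(F')$ depends on $F'$.

Put $r:=v'(\zeta-1)$.
If $0<v'(x)<r$, then $|\phi(x)|=|x|^p$.
If $x=(\zeta-1)w$ with $w\in\cO'$, then
$|\phi(x)|=q^{-rp}\prod_{i=0}^{p-1}|w-w_i|$, where the elements
$w_i=(\zeta^i-1)/(\zeta-1)$ are distinct modulo $\m$.
Thus we have
\begin{gather*}
 I(F')=\int_{\m}|x|^{p(n-1)}dx+q^{-r(1+p(n-1))}(J_1-J_2),\\
 J_1:=\int_{\cO'}\prod_i|w-w_i|^{n-1}dw,\qquad
 J_2:=\int_{\cO'}|w|^{p(n-1)}dw.
\end{gather*}
The three integrals here depend only on $p$ and $q$.
Since $n\geq 2$ and $q\geq p\geq 3$, we have
\[
 J_1\leq 1-\frac{p}{q}+\frac{p}{q^2}<1-\frac{1}{q}\leq J_2.
\]
The integer $r$ is proportional to $[F':F]$.
So $I(F')$ is not constant, which is the desired contradiction.
\end{proof}

\begin{remark}\rm
The assumption $n\geq 2$ enters the proof of Theorem \ref{main} twice.
For $N=p=2$ the rank in Lemma \ref{rank} is only $2$, and the translations
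act nontrivially on $H^2$ of the Kummer surface.
So there is no conflict with \cite{L-S} and \cite{matsumoto}.
\end{remark}

\begin{remark}\rm
We have not proved that every variety deformation equivalent to $K_n(A)$
has bad reduction at the primes dividing $n+1$.
Nor have we excluded smooth models with non-projective fibers outside the
case of Theorem \ref{space}.
Our results say nothing about deformations of Hilbert schemes of K3
surfaces.
\end{remark}

\end{document}
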